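\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\lem}{\stackrel{*}{<}}
\newcommand{\eqm}{\stackrel{*}{=}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}

\title{Complexity criteria for randomness\\ with respect to invariant measures}
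\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives criteria of randomness for classes of measures that are defined by a symmetry.

We show that a sequence is random with respect to some stationary measure if and only if every decidable suffix code contains only finitely many of its prefixes. For a suitable code, the number of these prefixes gives the universal test. Similar criteria are found for Bernoulli and Markov sequences. This answers a question of Bienvenu, G\'acs, Hoyrup, Rojas and Shen.

The phenomenon is general. For every computable action of a countable group on the Cantor space, a point $x$ is random with respect to some invariant measure if and only if the conditional complexity $K(\gamma\mid\gamma x)$ tends to infinity. The universal test equals $\sum_\gamma 2^{-K(\gamma\mid\gamma x)}$ within a constant factor. Amenability is not needed, and a weighted form of the formula covers Gibbs measures.

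As an application, Martin-L\"of randomness for any computable ergodic measure is split into the effective convergence of frequencies and one irregularity condition, which is the same for all measures.
\end{abstract}

\section{Introduction}

Randomness with respect to one computable measure $P$ can be recognized from complexity. This is the Levin--Schnorr theorem. G\'acs's formula even gives the value of the universal test at $\omega$, as the sum of $2^{-K(v)}/P(v)$ over the prefixes $v$ of $\omega$ (see \cite[Section 2.4]{BGHRS}).

A statistical hypothesis, however, is usually a class of measures. Martin-L\"of \cite{ML} defined tests for the Bernoulli class, and Levin \cite{Levin} for compact classes in general. The theory was developed in detail by Bienvenu, G\'acs, Hoyrup, Rojas and Shen \cite{BGHRS}. They asked, in their Section 5.3, for complexity criteria of randomness with respect to natural classes, and named three: the Bernoulli, the Markov and the shift-invariant measures.

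We give such criteria for these three classes, and for the invariant measures of every computable group action. Let a countable group $\Gamma$ act computably on an effectively closed subset of the Cantor space. Our main result (Theorems \ref{thm:formula} and \ref{thm:main}) is that the following properties of a point $x$ are equivalent:
\begin{enumerate}[(i)]
\item $x$ is random with respect to some $\Gamma$-invariant measure;
\item $\sum_{\gamma\in\Gamma}2^{-K(\gamma\mid\gamma x)}<\infty$;
\item no algorithm outputs $\gamma$ with oracle $\gamma x$ for infinitely many $\gamma$.
\end{enumerate}
Moreover, the sum in (ii) is the universal test for the class. Property (iii) mentions neither measure nor complexity. For the two-sided shift it says that no algorithm can find the origin of the sequence from infinitely many starting places.

For one-sided sequences there are criteria in terms of initial segments. A sequence is random for some stationary measure exactly when every decidable suffix code contains finitely many of its prefixes. It is Bernoulli exactly when every prefix-free machine that only permutes the letters of its input outputs finitely many of its prefixes. The Markov criterion is similar. The suffix code condition is also what must be added to effective convergence of frequencies in order to obtain Martin-L\"of randomness, for every computable ergodic measure at once.

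The equivalence of (i) and (ii) comes from redistributing a test along the orbits in fractional amounts. For (iii) the amounts must be made integral, and for non-amenable groups such rounding is impossible in general (see \cite{AE,BP} and Theorem \ref{thm:one}). We get around this by showing that if a greedy matching fails on the orbit of $x$, then the failure itself yields an algorithm as in (iii).

For a single measure, the counterparts of (ii) and (iii) are the ample excess lemma of Miller and Yu \cite{MY} and Chaitin's theorem \cite{Chaitin} that $K(\omega(1:n))-n\to\infty$ for random $\omega$. For Bernoulli sequences, a different and more involved characterization is in G\'acs's notes \cite{Gacs}. Deficiencies of finite samples were studied by Vovk \cite{Vovk} for the Bernoulli class, and by Potapov and Kalnishkan \cite{PK} for other parametric families. We know of no earlier criterion for the Markov or the stationary class.

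In ergodic theory, the closest result is the theorem of Nadkarni \cite{Nadkarni} and Becker--Kechris \cite{BK}: a Borel action has no invariant probability measure if and only if it is compressible. It has a hyperarithmetical version \cite{KW}. These theorems concern a whole space and Borel maps, while ours concerns one point and computable maps. We borrow from that subject the use of greedy matchings and paradoxical decompositions.

Section \ref{sec:tests} recalls class tests. Sections \ref{sec:stat} and \ref{sec:bern} treat the three classical classes, where the constructions are explicit. Sections \ref{sec:formula} and \ref{sec:locate}, which can be read independently of these two, prove the general theorems.

\begin{notation}
Let $\bbA$ be a finite alphabet with at least two letters, $\Omega=\bbA^{\bbN}$, and let $T$ be the left shift. We write $\omega(1:n)$ for the prefix of length $n$, $v\Omega$ for the set of sequences with prefix $v$, and $P(v)$ for $P(v\Omega)$. For a set of words $S$, let $N_S(\omega)$ be the number of prefixes of $\omega$ in $S$. The signs $\lem$ and $\eqm$ mean inequality and equality within a multiplicative constant.

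By $K(\cdot\mid y)$ we denote prefix complexity with oracle $y$, and $\m(\cdot\mid y)=2^{-K(\cdot\mid y)}$. A \emph{basic} function is a rational-valued function on $\Omega$ that depends on finitely many letters.
\end{notation}

\section{Tests for a class of measures}\label{sec:tests}

\begin{definition}[Class test]
Let $\cC$ be an effectively compact class of probability measures on $\Omega$. (Every effectively closed class is effectively compact.) A \emph{$\cC$-test} is a lower semicomputable function $t:\Omega\to[0,\infty]$ with $\int t\,dP\le1$ for all $P\in\cC$.
\end{definition}

We use the following facts from \cite[Section 5]{BGHRS}. There is a $\cC$-test $\bt_\cC$ that is maximal within a constant factor, and
\[
\bt_\cC(\omega)\eqm\min_{P\in\cC}\bt(\omega,P),
\]
where $\bt(\omega,P)$ is the universal uniform test. Thus $\bt_\cC(\omega)$ is finite if and only if $\omega$ is uniformly random with respect to some $P\in\cC$. We then call $\omega$ \emph{$\cC$-random}. For computable $P$, uniform randomness is Martin-L\"of randomness. For the empty class, $\bt_\cC=\infty$.

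\begin{lemma}\label{lem:basic}
Let $\cC$ be effectively compact.
\begin{enumerate}[\upshape(a)]
\item There is an enumerable list of words $w_1,w_2,\dots$, possibly with repetitions, such that $\sum_jP(w_j)\le1/2$ for all $P\in\cC$, and $\bt_\cC\eqm1+\sum_j1_{w_j\Omega}$.
\item Given an effectively closed set $F$ and a rational $q$ with $P(F)<q$ for all $P\in\cC$, one can find a clopen $V\supseteq F$ with $P(V)<q$ for all $P\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split each of the effectively open sets $\{\bt_\cC>2k\}$, $k\ge1$, into disjoint cylinders. The sum of all their indicators lies between $\bt_\cC/2-1$ and $\bt_\cC/2$, and the constant $1$ is a test.

For (b), let the clopen sets $V_s$ decrease to $F$ computably. The increasing open sets $\{P:P(V_s)<q\}$ cover $\cC$. So one of them covers $\cC$, and effective compactness lets us find such an $s$.
\end{proof}

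\section{Stationary sequences}\label{sec:stat}

\subsection{Suffix codes}

Let $\cS$ be the class of stationary measures on $\Omega$. It is effectively closed.

\begin{definition}[Suffix code]
A set of nonempty words is a \emph{suffix code} if none of its elements is a proper suffix of another.
\end{definition}

For example, the words $10^n$ form a suffix code. It contains all nonempty prefixes of $1000\ldots$, a sequence that no stationary process could plausibly produce. Every failure of stationarity turns out to be of this kind.

\begin{theorem}[Criterion for stationary sequences]\label{thm:suffix}
For every enumerable suffix code $S$, the function $N_S$ is an $\cS$-test. There is a decidable suffix code $S$ with $\bt_\cS\eqm1+N_S$.

In particular, a sequence is random with respect to some stationary measure if and only if every decidable (equivalently, every enumerable) suffix code contains finitely many of its prefixes.
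\end{theorem}

\begin{proof}
Let $P$ be stationary. For $|v|\le n$, the probability that $\omega(1:n)$ ends with $v$ is $P(v)$. For different $v\in S$ these events are disjoint. Hence $\int N_S\,dP=\sum_{v\in S}P(v)\le1$.

For the second claim, take the list from Lemma \ref{lem:basic}(a) and put $u_j=\sum_{i\le j}1_{w_i\Omega}$. We construct finite suffix codes $\emptyset=S_0\subseteq S_1\subseteq\cdots$ with $N_{S_j}=u_j$.

At stage $j$, choose $L$ greater than $j$, $|w_j|$ and all lengths in $S_{j-1}$. Go through the extensions $v$ of $w_j$ of lengths $L,L+1,\dots$, in order of length. Add $v$ to the code unless a prefix of $v$ was added at this stage, or a suffix of $v$ is already in the code. Since no earlier word is longer than $v$, the set remains a suffix code. Stop as soon as every extension of $w_j$ of the current length has a prefix that was added at this stage. Then $N_{S_j}=u_j$.

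We must show that the stage ends. Suppose that, after length $n$ is processed, some extension $v$ of $w_j$ of length $n$ has no newly added prefix. Then each of the words $v(1:L),\dots,v(1:n)$ has a suffix in the current code. So $v$ contains at least $n-L$ occurrences of code words. Let $\xi$ be any infinite extension of $v$. At most $u_j(T^i\xi)$ code words start at position $i+1$ of $\xi$. Therefore
\[
\frac1n\sum_{i=0}^{n-1}u_j(T^i\xi)\ge1-\frac Ln.
\]
If this happens for all large $n$, take a limit point $P$ of the corresponding measures $\frac1n\sum_{i<n}\delta_{T^i\xi}$. It is stationary and $\int u_j\,dP\ge1$, which contradicts the choice of the list.

The union of the $S_j$ is the required code. It is decidable, because stage $j$ adds only words longer than $j$.
\end{proof}

This can be restated in terms of complexity. The \emph{stopping time complexity} of a word, introduced by Vovk and Pavlovic \cite{VP}, is the least complexity of a machine that reads the word from a one-way tape and stops exactly at its end. Within a constant, it equals the least complexity of a program enumerating a prefix-free set that contains the word \cite[Theorem 1]{APS}.

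\begin{corollary}
A sequence $\omega$ is random with respect to some stationary measure if and only if the stopping time complexity of the reversed prefix $\omega(n)\omega(n-1)\ldots\omega(1)$ tends to infinity.
\end{corollary}

\begin{proof}
Reversal turns suffix codes into prefix-free sets, and there are finitely many programs of bounded complexity.
\end{proof}

\subsection{Ergodic measures}

Von Mises asked two things of a random sequence: stability of frequencies, and irregularity. The suffix code condition can serve as the second requirement for all ergodic measures.

For a function $f$ on $\Omega$, write $A_nf=\frac1n\sum_{i<n}f\circ T^i$.

\begin{definition}
A sequence $\omega$ is \emph{effectively typical} for $P$ if there is a computable function $n(w,k)$ such that $|A_n1_{w\Omega}(\omega)-P(w)|\le2^{-k}$ for all words $w$, all $k$ and all $n\ge n(w,k)$.
\end{definition}

\begin{theorem}\label{thm:mises}
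Let $P$ be a computable ergodic stationary measure. A sequence is Martin-L\"of random with respect to $P$ if and only if it is effectively typical for $P$ and every decidable suffix code contains finitely many of its prefixes.
\end{theorem}

\begin{proof}
Let $\omega$ be $P$-random. It satisfies the second condition, since $N_S$ is a $P$-test. The first follows from the known effective rate in the ergodic theorem \cite{AGT}, whose proof we recall. Let $f=1_{w\Omega}$. Given a rational $\delta>0$, search for $r$ with $\int|A_rf-P(w)|\,dP<\delta^2$. By the maximal ergodic inequality, outside a set of measure at most $\delta$ we have $A_n|A_rf-P(w)|\le\delta$ for all $n$. Also $|A_nA_rf-A_nf|\le r/n$. So outside that set, $|A_nf-P(w)|\le2\delta$ for all $n\ge r/\delta$.

We can therefore compute $n(w,k)$ so that the effectively open sets where the inequality of the definition fails for $(w,k)$ have total measure at most $1$. Then $\omega$ lies in finitely many of them. For these finitely many pairs, replace $n(w,k)$ by $n(w,k')$ with a non-exceptional $k'>k$.

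Conversely, let $\omega$ be effectively typical with modulus $n(w,k)$. Let $F$ be the effectively closed set of all sequences typical with this modulus. It lies in the invariant set $G$ of sequences in which every word $w$ has frequency $P(w)$. For any stationary $Q$ we have
\[
Q(w\Omega\cap F)\le Q(w\Omega\cap G)=\lim_n\int_GA_n1_{w\Omega}\,dQ\le P(w).
\]
Suppose that $\omega$ is not $P$-random, and take the list $w_j$ of Lemma \ref{lem:basic}(a) for the class $\{P\}$. By Lemma \ref{lem:basic}(b), we can compute clopen sets $V_j\supseteq w_j\Omega\cap F$ with $Q(V_j)<P(w_j)+2^{-j-1}$ for all stationary $Q$. Then $\sum_j1_{V_j}$ is an $\cS$-test that is infinite at $\omega$. By Theorem \ref{thm:suffix}, some decidable suffix code contains infinitely many prefixes of $\omega$.
\end{proof}

\begin{remark}
A separation of the test into a class part and a typicality part was proved in \cite[Section 8]{BGHRS} for effectively compact, effectively orthogonal classes. There the class part depends on the class. Here one code serves all computable ergodic measures.
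\end{remark}

\section{Bernoulli and Markov sequences}\label{sec:bern}

\subsection{Rearranging machines}

Fix a decidable equivalence relation $\sim$ on words such that $u\sim v$ implies $|u|=|v|$ and $ua\sim va$ for every letter $a$. Let $\cE$ be the effectively closed class of measures $P$ with $P(u)=P(v)$ whenever $u\sim v$.

\begin{definition}[Rearranger]
A \emph{rearranger} is a partial computable function $M$ on words, with prefix-free domain, such that $M(u)\sim u$ whenever $M(u)$ is defined. We write $N_M(\omega)$ for the number of prefixes of $\omega$ in the range of $M$.
\end{definition}

\begin{theorem}\label{thm:rearr}
For every rearranger $M$, the function $N_M$ is an $\cE$-test. There is a rearranger with $\bt_\cE\eqm1+N_M$.
\end{theorem}

\begin{proof}
For $P\in\cE$ we have $\int N_M\,dP\le\sum_{u\in\operatorname{dom}M}P(u)\le1$.

Now take the list of Lemma \ref{lem:basic}(a). Suppose that a finite injective part of $M$ is built, with $N_M=\sum_{i<j}1_{w_i\Omega}$. Let $B$ be the clopen set of sequences with no prefix in its domain. For all $P\in\cE$,
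\[
P(B)=1-\sum_{i<j}P(w_i)>P(w_j).
\]
We claim that for all large $n$, each equivalence class of words of length $n$ contains at least as many words $u$ with $u\Omega\subseteq B$ as extensions of $w_j$.

Otherwise, for infinitely many $n$, let $P_n$ be uniform on an offending class, with the later letters fixed arbitrarily. If $u\sim v$ and $|u|\le n$, then $us$ and $vs$ lie in this class for the same words $s$, so $P_n(u)=P_n(v)$. A limit point $P$ of the $P_n$ thus belongs to $\cE$ and has $P(B)\le P(w_j)$. This is impossible.

Find such an $n$, greater than $|w_j|$ and all lengths used so far. Within each class of length $n$, assign to the extensions of $w_j$ distinct inputs $u$ with $u\Omega\subseteq B$. This increases $N_M$ by exactly $1_{w_j\Omega}$.
\end{proof}

Let $u\sim v$ mean that $u$ is an anagram of $v$. Then $\cE$ consists of the exchangeable measures. By de Finetti's theorem these are the mixtures of Bernoulli (i.i.d.) measures, so $\cE$-tests are exactly Bernoulli tests. Define the \emph{anagram complexity} of a word as the least complexity of a program for a rearranger that outputs this word.

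\begin{corollary}[Criterion for Bernoulli sequences]
A sequence is Bernoulli if and only if the anagram complexity of its prefixes tends to infinity. The universal Bernoulli test is $\eqm1+N_M$ for one fixed rearranger $M$.
\end{corollary}

\subsection{Markov chains}

The time-homogeneous Markov chains on $\bbA$, with arbitrary initial distribution, form an effectively compact class, being a computable image of a product of simplices. Following Diaconis and Freedman \cite{DF}, let $u\sim v$ now mean that $u$ and $v$ have the same first letter and the same number of occurrences of each two-letter word.

\begin{theorem}[Criterion for Markov sequences]\label{thm:markov}
A sequence is random with respect to some Markov chain if and only if every rearranger for this relation outputs finitely many of its prefixes.
\end{theorem}

Markov chains belong to $\cE$. So by Theorem \ref{thm:rearr} it suffices to prove that an $\cE$-random sequence is random for a Markov chain. This needs an argument, because $\cE$ contains measures that are not mixtures of Markov chains. We use the last-exit lemma of van Aardenne-Ehrenfest and de Bruijn \cite{AB}.

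For a word $z$ and a letter $c$, the \emph{list of $c$} consists of the letters that follow the occurrences of $c$ in $z$, in order. A word is determined by its first letter and its lists.

\begin{lemma}\label{lem:best}
If each list of $z$ is permuted, keeping its last entry in place, then the new lists belong to a word with the same first letter.
\end{lemma}

\begin{proof}
Start at the first letter, and at each letter use the next entry of its new list. Counting arrivals and departures shows that we can get stuck only at the last letter $f$ of $z$, and only after using the whole list of $f$ and all entries equal to $f$.

Suppose that some lists are unfinished. Among their letters, take the $c$ whose last occurrence in $z$ is latest. The last entry $c'$ of its list is unused. So $c'\ne f$, and $c'$ has missed an arrival; hence its list is unfinished too. But $c'$ follows the last occurrence of $c$ in $z$, a contradiction.
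\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Let $\omega$ be $\cE$-random, and let $R$ be the set of letters that occur in it infinitely often. Write $\omega=p\eta$, where $p$ has no letter of $R$ and $\eta$ starts with some $a\in R$.

First we show that $\eta\in R^{\bbN}$. Cut $\eta$ into blocks, starting a new block at each $a$. Suppose that a letter $c\notin R$ occurs in $\eta$. Then it occurs only in the first $l$ blocks, for some $l$. Let $U_r$ be the set of sequences that begin with $p$, then $r$ groups of $l$ blocks, then $a$, where $c$ occurs in the first group and in no other. Exchanging the first group with the $i$th, for $i=1,\dots,r$, gives $r$ disjoint sets. They have the same measure for every $Q\in\cE$, so $Q(U_r)\le1/r$. Then $\sum_{k\ge1}1_{U_{2^k}}$ is an $\cE$-test that is infinite at $\omega$, a contradiction.

Now suppose that $\omega$ is not random for any Markov chain, and take the list of Lemma \ref{lem:basic}(a) for the Markov class. Each word occurs in it finitely often, as the uniform measure is Markov. Keep only the words of the form $pv_j$, where $v_j$ is a word over $R$ starting with $a$. Infinitely many of them are prefixes of $\omega$.

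For a stochastic matrix $\Pi$ on $R$, let $\Pi(v)$ be the product of its entries along the transitions of $v$. Extend $\Pi$ to a chain on $\bbA$, making the initial letter and the transitions from letters outside $R$ uniform. This gives
\begin{equation}\label{eq:chain}
\sum_j\Pi(v_j)\le|\bbA|^{|p|+1}.
\end{equation}
The same bound then holds for substochastic $\Pi$.

Put $l_j=|v_j|$. Let $V_j$ be the effectively open set of sequences $p\zeta$ such that $\zeta$ starts with $v_j$ and contains each letter of $R$ at least $2l_j^2+2$ times. Then $\omega$ lies in infinitely many $V_j$. Let $V_j^n$ be the part of $V_j$ where the required occurrences lie in $\zeta(1:n)$.

Divide the words $z$ of length $n$ starting with $a$ into \emph{types}: two words have the same type if their lists differ by permutations as in Lemma \ref{lem:best}. For $Q\in\cE$, the value $Q(pz)$ is constant on each type. By the lemma, for a uniformly chosen word of a type, the non-last entries of the lists are ordered uniformly and independently. Let $n_c$ be the number of non-last entries in the list of $c$, and let $n_{cc'}$ of them equal $c'$.

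If the type contributes to $V_j^n$, then $n_c\ge2l_j^2$ for all $c\in R$. Put $\Pi(c,c')=n_{cc'}/n_c$ for $c,c'\in R$; this matrix depends only on the type. Each step $c\to c'$ of $v_j$ has conditional probability at most $n_{cc'}/(n_c-l_j)$. So the fraction of words of the type that start with $v_j$ is at most
\[
\Bigl(1-\frac1{2l_j}\Bigr)^{-l_j}\Pi(v_j)\le2\Pi(v_j).
\]
Sum over $j$ using \eqref{eq:chain}, average over the types, and let $n\to\infty$. We get $\sum_jQ(V_j)\le2|\bbA|^{|p|+1}$ for all $Q\in\cE$. Hence $\omega$ is not $\cE$-random, a contradiction.
\end{proof}

\section{Arbitrary group actions}\label{sec:formula}

\subsection{A formula for the universal test}

From now on, $X\subseteq\Omega$ is nonempty and effectively closed, and $\Gamma$ is a countable group with computable multiplication. The group acts on $X$ \emph{computably}: the point $\gamma x$ is computable from $\gamma$ and the oracle $x\in X$. Sets and functions are considered on $X$. By effective compactness, translates of clopen sets can be found effectively, and a strict inequality between computable functions that holds on all of $X$ is eventually discovered.

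In this section we also allow weights.

\begin{definition}[Invariant class]
A \emph{cocycle} is a computable function $\rho:\Gamma\times X\to(0,\infty)$ with $\rho(\gamma\delta,x)=\rho(\gamma,\delta x)\rho(\delta,x)$. Put
\[
(L_\gamma f)(x)=\rho(\gamma,x)f(\gamma x),\qquad\text{so that }L_\delta L_\gamma=L_{\gamma\delta}.
\]
Let $\cI$ be the class of probability measures $P$ on $X$ with $\int L_\gamma f\,dP=\int f\,dP$ for all $\gamma$ and all continuous $f$.
\end{definition}

It is enough to check this for basic $f$, so $\cI$ is effectively closed. It may be empty. For $\rho=1$ it is the class of invariant measures.

\begin{theorem}[Formula for the class test]\label{thm:formula}
For $x\in X$,
\[
\bt_\cI(x)\eqm\sum_{\gamma\in\Gamma}\rho(\gamma,x)\,\m(\gamma\mid\gamma x).
\]
\end{theorem}

For $\rho=1$, imagine that each point $y$ owns one unit of mass and sends the amount $\m(\gamma\mid y)$ to $\gamma^{-1}y$. The sum is the mass received by $x$. Its expectation is at most $1$, by the mass transport principle (see \cite{BLPS}). The theorem says that there are essentially no other tests.

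The proof rests on a Tarski-type statement. Duality results of this kind for functions are known, see \cite{Levy}; we prove the form we need.

\begin{lemma}[Fractional transport]\label{lem:transport}
Let $f\ge0$ and $g>0$ be continuous on $X$, with $\int f\,dP<\int g\,dP$ for all $P\in\cI$. Then there are continuous $h_\gamma\ge0$, finitely many of them nonzero, with
\[
\sum_\gamma L_\gamma h_\gamma=f\qquad\text{and}\qquad\sum_\gamma h_\gamma<g\quad\text{on }X.
\]
\end{lemma}

\begin{proof}
For continuous $u\ge0$, let $H(u)$ be the set of all sums $\sum_\gamma h_\gamma$, over finite families of continuous $h_\gamma\ge0$ with $\sum_\gamma L_\gamma h_\gamma=u$. It is convex and contains $u$. We have $H(L_\delta u)=H(u)$, since $L_\delta L_\gamma=L_{\gamma\delta}$.

Also $H(u+v)=H(u)+H(v)$. One inclusion is obvious. For the other, split each term $L_\gamma h_\gamma$ of $u+v$ into two parts in the proportion $u:v$, and apply $L_\gamma^{-1}$ to both. The parts are continuous also where $u+v=0$, because they are bounded by $u$ and $v$.

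Suppose that $H(f)$ misses the open convex set $\{h:h<g\}$. By the Hahn--Banach theorem, a nonzero continuous functional $\mu$ separates the two sets, with its smaller values on the second. Being bounded above there, $\mu$ is positive, and $\mu(h)\ge\mu(g)>0$ for all $h\in H(f)$. Define
\[
\nu(u)=\inf_{h\in H(u)}\mu(h).
\]
Then $0\le\nu(u)\le\mu(u)$, and $\nu$ is additive, positively homogeneous and invariant under all $L_\delta$. So $\nu$ is given by a finite measure. Since $\nu(f)\ge\mu(g)>0$, this measure is nonzero, and its normalization belongs to $\cI$. But $\nu(f)\ge\mu(g)\ge\nu(g)$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The right-hand side is lower semicomputable. Its integral with respect to $P\in\cI$ equals $\int\sum_\gamma\m(\gamma\mid y)\,dP(y)\le1$. So it is a test.

Conversely, write $\bt_\cI=\sum_{j\ge1}f_j$, with a computable sequence of nonnegative basic functions. Put $g_0=3$. At step $j$, search for a finite family of nonnegative basic functions $h_{j,\gamma}$ such that, on $X$,
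\[
f_j<\sum_\gamma L_\gamma h_{j,\gamma}<f_j+2^{-j}
\qquad\text{and}\qquad
g_j:=g_{j-1}-\sum_\gamma h_{j,\gamma}>0.
\]
Such a family exists. Indeed, for $P\in\cI$ the earlier steps give
\[
\int g_{j-1}\,dP\ge3-\sum_{i<j}\Bigl(\int f_i\,dP+2^{-i}\Bigr)\ge1+\int f_j\,dP+2^{-j}.
\]
So Lemma \ref{lem:transport} applies to $f_j+2^{-j-1}$ and $g_{j-1}$, and we approximate the resulting functions uniformly by basic ones. The inequalities are strict, hence the search ends.

The functions $h_\gamma=\sum_jh_{j,\gamma}$ are lower semicomputable uniformly in $\gamma$, and $\sum_\gamma h_\gamma\le3$ on $X$. By the coding theorem, $h_\gamma(y)\lem\m(\gamma\mid y)$ for $y\in X$, with a constant independent of $y$. Finally, $\bt_\cI\le\sum_\gamma L_\gamma h_\gamma$.
\end{proof}

\begin{examples}
\begin{enumerate}[1.]
\item For stationary measures on $\bbA^{\bbZ}$, the universal test is $\sum_{n\in\bbZ}\m(n\mid T^nx)$.
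\item Let the finitary permutations of $\bbN$ act on the graphs with vertex set $\bbN$. We obtain the universal test for exchangeable random graphs.
\item Let a free group of finite rank act on rooted Schreier graphs by moving the root. We obtain the universal test for invariant random subgroups.
\item Consider the Ising model on $\bbZ^d$ with a computable inverse temperature $\beta$. Let the finite sets $D\subset\bbZ^d$ act by flipping spins, $x\mapsto x^D$, and let $\Delta_D(x)$ be the resulting change of energy. For $\rho(D,x)=e^{-\beta\Delta_D(x)}$, the class $\cI$ consists of the Gibbs measures. So $x$ is random for some Gibbs measure if and only if $\sum_De^{-\beta\Delta_D(x)}\m(D\mid x^D)<\infty$.
\end{enumerate}
\end{examples}

\begin{remark}
The proof does not use that $X$ is totally disconnected. It applies to computable actions on effectively compact metric spaces, with the basic functions and the conditional a priori probability of \cite[Section 7]{BGHRS}.
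\end{remark}

\section{Locating a point from its orbit}\label{sec:locate}

\subsection{The criterion}

In this section $\rho=1$, so $\cI$ is the class of invariant measures.

\begin{definition}[Locator]
A \emph{locator} is a partial function $\varphi:X\to\Gamma$ computed by an algorithm that gets its argument as an oracle. Put
\[
N_\varphi(x)=\#\{\gamma\in\Gamma:\varphi(\gamma x)=\gamma\}.
\]
A point $x$ is \emph{locatable} if $N_\varphi(x)=\infty$ for some locator $\varphi$.
\end{definition}

\begin{theorem}[Criterion for invariant measures]\label{thm:main}
For every computable action and every $x\in X$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $x$ is random with respect to some invariant measure.
\item $K(\gamma\mid\gamma x)\to\infty$, that is, each bound is exceeded for all but finitely many $\gamma$.
\item $x$ is not locatable.
\end{enumerate}
\end{theorem}

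Theorem \ref{thm:formula} shows that (i) implies (ii), and (ii) clearly implies (iii). We must locate every non-random point. This is done in three steps.
\begin{enumerate}[(a)]
\item If the orbit of $x$ can be computably injected into a finite family of clopen sets of small total measure, then $x$ is locatable.
\item Every point of an effectively closed set that is null for all invariant measures is locatable.
\item Every non-random point is either located by a greedy matching or lies in such a set.
\end{enumerate}

We first fix some language. A \emph{move} is a partial map $\theta$ of $X\times\bbN$ into itself that is given by an algorithm as follows: with oracle $y$ and input $i$ it outputs a pair $(\gamma,j)$, and $\theta(y,i)=(\gamma^{-1}y,j)$. We identify $X$ with $X\times\{0\}$. Moves preserve orbits and can be composed. We will use two further observations.

First, let a move be injective on $O\times I$, where $O$ is an orbit and $I$ is finite. Then some move inverts it there. Given $(z,j)$, search for $\gamma$ and $i\in I$ such that the algorithm with oracle $\gamma z$ and input $i$ outputs $(\gamma,j)$.

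Second, suppose that for one fixed $i$, a move sends infinitely many points $(y,i)$ into $\{x\}\times\bbN$. Then $x$ is locatable. Indeed, let $\varphi(y)$ be the group element output on input $i$. For these points $y=\varphi(y)x$, so different $y$ give different group elements.

\begin{lemma}[Greedy matching]\label{lem:greedy}
Given an effectively open set $B$ and a computable sequence of clopen sets $A_1,A_2,\dots$, one can construct an injective move $\psi$ from an effectively open subset of $B$ into $\bigcup_jA_j\times\{j\}$ with the following properties. Let $D_j$ be the effectively open set of those $z$ for which $(z,j)$ is in the range of $\psi$.
\begin{enumerate}[\upshape(a)]
\item If $z\in A_j\setminus D_j$ for some $j$, then $\psi$ is defined at all points of $B$ in the orbit of $z$.
\item If $A_1\supseteq A_2\supseteq\cdots$, then $D_1\supseteq D_2\supseteq\cdots$.
\item $P(\operatorname{dom}\psi)=\sum_jP(D_j)$ for every invariant $P$.
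\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the increasing computable union of clopen sets $B^s$, and let $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Perform the steps $(s,r,j)$ with $r,j\le s$ in lexicographic order. At step $(s,r,j)$, put $\psi(y)=(\gamma_r^{-1}y,j)$ for every $y\in B^s$ such that $\psi(y)$ is still undefined, $\gamma_r^{-1}y\in A_j$, and $(\gamma_r^{-1}y,j)$ is not yet in the range. Each step translates a clopen set, so $\psi$ is an injective move and (c) holds.

If $y=\gamma_rz\in B$ were never used, then a step $(s,r,j)$ with large $s$ would match it with $(z,j)$. This proves (a).

For (b), let $y$ be matched with $(z,j)$ at step $(s,r,j)$, where $j>1$. At the preceding step $y$ was free and $z\in A_{j-1}$, but $y$ was not used. So $(z,j-1)$ was already in the range.
\end{proof}

\begin{lemma}[Paradox on an orbit]\label{lem:paradox}
Let $C_1,\dots,C_n$ be clopen sets with $\sum_lP(C_l)<1/2$ for all invariant $P$. Suppose that a move $\iota$ is defined on the whole orbit $O$ of $x$ and maps it injectively into $C=\bigcup_lC_l\times\{l\}$. Then $x$ is locatable.
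\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:transport} to $f=2\sum_l1_{C_l}$ and $g=1$. By compactness, we can increase the resulting functions slightly and get basic functions $h_\gamma$ whose values are multiples of some $1/k$, with
\[
\sum_\gamma h_\gamma(y)\le1,\qquad\sum_\gamma h_\gamma(\gamma z)\ge f(z).
\]
Write $[k]=\{1,\dots,k\}$. Give each point $y$ the $k$ tokens $(y,r)$, $r\in[k]$, and send $kh_\gamma(y)$ of them to $\gamma^{-1}y$ for each $\gamma$. A point $z$ receives at least $2k$ tokens for each set $C_l$ that contains it. Distributing the tokens in a fixed order, we obtain an injection
\[
\tau:C\times[2k]\to X\times[k].
\]
It is described by a finite table, so it is a move (with pairs of labels coded by numbers).

Put $\theta(y,r)=\tau(\iota(y),r)$. This move injects $O\times[2k]$ into $O\times[k]$. For $r\in[k]$, let $\theta_0(y,r)=\theta(y,r)$ and $\theta_1(y,r)=\theta(y,r+k)$. These are injections of $O\times[k]$ into itself with disjoint ranges. Hence the points
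\[
\theta_1^i\theta_0(x,1),\qquad i=0,1,2,\dots,
\]
are all different.

One move takes each of them back to $(x,1)$. It inverts $\theta$; if the label obtained exceeds $k$, it subtracts $k$ and repeats, and otherwise it stops. Infinitely many of the displayed points have the same label in $[k]$. So $x$ is locatable.
\end{proof}

The number $k$ may be very large. This does no harm, because it is fixed and we need only one label. In the next lemma we must arrange that a failure of the matching involves only finitely many clopen sets, so that a single $k$ suffices.

\begin{lemma}[Closed null sets]\label{lem:closed}
Let $F$ be effectively closed, with $P(F)=0$ for all invariant $P$. Then every $x\in F$ is locatable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(b), there is a computable sequence of clopen sets $A_1\supseteq A_2\supseteq\cdots\supseteq F$ with $P(A_n)<2^{-n-3}$ for all invariant $P$. Let $\psi$ be the greedy matching of $B=X$ to this sequence. If all pairs $(x,n)$ are in its range, then $x$ is locatable. Otherwise $\psi$ is defined on the whole orbit $O$ of $x$.

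Write $\psi(y)=(z(y),n(y))$. We may think of $y$ as standing at place $n(y)$ in a queue at $z(y)$. By Lemma \ref{lem:greedy}(b), the queues have no gaps. For $i\ge1$, let
\[
B_i=\{y\in\operatorname{dom}\psi:n(y)\text{ is an odd multiple of }2^i\}.
\]
These sets are disjoint and uniformly effectively open. Let $\psi_i$ be the greedy matching of $B_i$ to the single set $A_i$, regarded as a map into $X$. Together the $\psi_i$ form one move. If $x$ is in the range of every $\psi_i$, then $x$ is locatable.

Otherwise, fix $i$ such that $x$ is not in the range of $\psi_i$. Then $\psi_i$ is defined on all of $B_i\cap O$. We define a move $\iota$ on $O$. If $n(y)<2^i$, put $\iota(y)=\psi(y)$. If $n(y)\ge2^i$, write $n(y)=n_0+r$, where $n_0$ is an odd multiple of $2^i$ and $0\le r<2^{i+1}$. Since the queues have no gaps, the point $y_0=\psi^{-1}(z(y),n_0)$ exists, and it lies in $B_i\cap O$. Put
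\[
\iota(y)=(\psi_i(y_0),\,2^i+r).
\]
This move is injective on $O$: from the value we recover $r$ and $y_0$, then $z(y)$ and $n(y)$, and then $y$.

The values of $\iota$ lie in $\bigcup_lC_l\times\{l\}$, where $C_l=A_l$ for $1\le l<2^i$, and $C_l=A_i$ for $2^i\le l<3\cdot2^i$. For every invariant $P$,
\[
\sum_lP(C_l)<\frac18+2^{i+1}\cdot2^{-i-3}<\frac12.
\]
By Lemma \ref{lem:paradox}, $x$ is locatable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be non-random. By Lemma \ref{lem:basic}(a), it lies in infinitely many members of a computable sequence of clopen sets $A_j$ with $\sum_jP(A_j)\le1/2$ for all invariant $P$. Let $\psi$ be the greedy matching of $X$ to this sequence. If $x\in D_j$ whenever $x\in A_j$, then $x$ is locatable.

Otherwise, $x$ lies in the effectively closed set $F=A_j\setminus D_j$ for some $j$. By Lemma \ref{lem:greedy}(a), $\psi$ is defined on the invariant set $\Gamma F$. Suppose that $P(F)>0$ for an invariant $P$, and let $Q$ be $P$ conditioned on $\Gamma F$. Then $Q$ is invariant, and
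\[
1=Q(\operatorname{dom}\psi)=\sum_iQ(D_i)\le\sum_iQ(A_i)\le\frac12.
\]
This is absurd. So $F$ is null for all invariant measures, and Lemma \ref{lem:closed} applies.
\end{proof}

\subsection{Is one locator enough?}

In Sections \ref{sec:stat} and \ref{sec:bern}, a single code or machine exposed all non-random sequences. The locator just constructed depends on $x$. This can be avoided for amenable groups, but not in general.

We use a theorem of Glasner and Liu \cite[Theorem A]{GL}. Let a countably infinite amenable group act continuously on a compact zero-dimensional space, and let $A,B$ be clopen with $P(A)<P(B)$ for all invariant $P$. Then $A$ has a finite clopen partition whose pieces can be translated onto disjoint subsets of $B$.

\begin{theorem}\label{thm:one}
\begin{enumerate}[\upshape(a)]
\item If $\Gamma$ is infinite and amenable, there is a locator $\varphi$ with $\bt_\cI\eqm1+N_\varphi$ on $X$.
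\item There is a computable action of the free group of countable rank such that every locator $\varphi$ has $N_\varphi(x)\le1$ at some non-random point $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take the list $w_j$ of Lemma \ref{lem:basic}(a). Before stage $j$, let $\varphi$ be defined on a clopen set of measure $\sum_{i<j}P(w_i)$, for every invariant $P$. Its complement has measure greater than $P(w_j)$. So we can find, by search, a clopen partition of $w_j\Omega\cap X$ into pieces $E_l$ with disjoint translates $\gamma_lE_l$ inside this complement. Put $\varphi=\gamma_l$ on $\gamma_lE_l$. In the end, $N_\varphi=\sum_j1_{w_j\Omega}$.

(b) Consider the rooted tree in which every vertex has exactly one edge of each colour $1,2,\dots$. Let $Y$ be the Cantor space of orientations of its edges. Let $X\subseteq Y\times\{0,1,\dots,\infty\}$ consist of all points $(y,0)$ and $(y,\infty)$, and of the points $(y,i)$ for which the edge of colour $i$ at the root is directed away from the root. This is an effectively closed subset of a Cantor space. Put $X_0=Y\times\{0\}$.

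The group has generators $g_i$ and $s_i$, $i\ge1$. The generator $g_i$ acts on $X_0$ by moving the root along the edge of colour $i$. The generator $s_i$ exchanges $(y,0)$ with $(y,i)$ whenever the latter is in $X$. Both fix all other points. An invariant measure $P$ gives each level $i$ with $1\le i<\infty$ the mass $P(X_0)/2$. Hence $P(X_0)=0$, and no point of the clopen set $X_0$ is random.

Suppose that $N_\varphi\ge2$ on $X_0$. By compactness, we may assume that $\varphi$ has a clopen domain and finitely many values, which involve only generators with $i\le d$. Fix an oriented tree, and call its vertices and edge midpoints \emph{positions}. A vertex represents the point $(y,0)$, where $y$ is the tree seen from that vertex. The midpoint of an edge of colour $i$ represents $(y,i)$, where $y$ is the tree seen from its tail. The generators act on positions accordingly.

Put a token at each position $p$. If $\varphi$ has the value $\gamma$ at the point represented by $p$, carry the token to $\gamma^{-1}p$. The paths have bounded length and use only colours at most $d$. Every vertex receives at least two tokens and sends at most one. So at every vertex, the net inflow from some adjacent midpoint is at least $1$. A midpoint has total net outflow at most $1$, so it cannot do this for both ends of its edge. Let each vertex choose the least such colour. We obtain a continuous function $c:Y\to\{1,\dots,d\}$ such that $c(y)$ and $c(g_iy)$ are never both equal to $i$.

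No such function exists, by the game argument of Marks \cite{Marks}, which we recall. Increasing $d$, assume that $c$ depends only on the first $d$ levels of the subtree with colours at most $d$. For each $i\le d$ consider the following finite game. In round $n$, the first player orients the edges of level $n$ in the branch of colour $i$, and then the second player orients the other edges of level $n$. The second player wins if $c=i$.

If the first player had a winning strategy for every $i$, playing them all together would leave no possible value for $c$. So the second player has a winning strategy for some $i$. Orient the root edge of colour $i$ arbitrarily, and run this strategy from both of its ends. The moves of each copy in round $n$ serve as the opponent's moves in round $n+1$ of the other copy. The result is $c(y)=c(g_iy)=i$, a contradiction.
\end{proof}

\begin{remark}
Relativized to an oracle for the action and the set, Lemma \ref{lem:closed} becomes a classical statement. Let a countable group act continuously on the Cantor space, and let $F$ be closed and null for all invariant measures. Then there are countably many continuous group-valued functions $\varphi$ with open domains such that each $x\in F$ has $N_\varphi(x)=\infty$ for one of them. The proof of Theorem \ref{thm:one}(b) uses only continuity, so a single function does not always suffice.
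\end{remark}

\section{Questions for further study}

\begin{enumerate}[1.]
\item Theorem \ref{thm:formula} holds on effectively compact metric spaces, but the greedy matching uses clopen sets. Does Theorem \ref{thm:main} hold for the shift on $[0,1]^{\bbZ}$?
\item Theorem \ref{thm:mises} names the measure. Is there a comparably simple criterion for randomness with respect to \emph{some} ergodic measure? This class is not closed.
\item Our criteria exploit a symmetry. What can replace it for other effectively compact classes, such as the hidden Markov chains with a given number of states?
\end{enumerate}

\end{document}
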